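\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\cost}{\mathrm{cost}}

\title{The Optimal Competitive Ratio of Fractional Fully Online Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully online matching, introduced by Huang et al.\ (JACM 2020), every vertex of a graph arrives online and can be matched until its deadline. For the fractional problem, Tang and Zhang (EC 2024) gave a $0.6$-competitive algorithm and showed that no algorithm is better than $0.6132$-competitive.

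We close this gap. The optimal competitive ratio $\Gamma^*$ equals the value of an explicit program over convex functions of one variable, and it is the same for bipartite and for general graphs. From the program we derive $0.605\le\Gamma^*<0.607$, which improves both earlier bounds. The two directions of the proof treat dual prices as continuous martingales. The optimal algorithm is obtained from a minimax argument, and we do not show that it is efficient.
\end{abstract}

\section{Introduction}

Karp, Vazirani, and Vazirani~\cite{KVV} initiated the study of online matching with a model in which one side of a bipartite graph is known and the other side arrives online. Its optimal competitive ratio is $1-1/e$, both for randomized algorithms~\cite{KVV} and for fractional ones~\cite{KP}. In markets such as ride-sharing, however, all participants come and go over time.

\paragraph{Fully Online Matching.}
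The model of Huang et al.~\cite{HKTWZZ} describes such markets. Each vertex has an arrival, which reveals its edges to the vertices then present, and a deadline, after which it cannot be matched. The graph need not be bipartite. We study the fractional version of the problem.

\paragraph{Previous Results.}
Water-filling is exactly $(2-\sqrt2)$-competitive~\cite{HPTTWZ}. Eager Water-filling achieves $0.592$~\cite{HTWZ20}, and the history-based pricing of Tang and Zhang~\cite{TZ} achieves $0.6$. The hardness bound was lowered from $0.6317$~\cite{HKTWZZ} to $0.6297$~\cite{EKLS}, and then to $0.6132$~\cite{TZ}. The recent combined version~\cite{HTWZ26} of this line of work states the range as $[0.599,0.6132]$. Tang and Zhang also studied general vertex arrivals. For that model, Tang~\cite{Tang} has since proved that the ratio $0.526$ of Wang and Wong~\cite{WW} is optimal. The fully online model remained open.

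\subsection{Our Contributions}

We characterize the ratios that can be achieved. Throughout, $\Gamma\in(1/2,1)$ and $c=1-\Gamma$.

\begin{definition}\label{def:adm}
The number $\Gamma$ is \emph{admissible} if there are $q\in(0,1/2]$ and a continuous, convex, non-decreasing function $\beta$ on $[0,q]$ such that, with $\kappa=2-\Gamma/q$ and $\bar y=\Gamma-q$,
\begin{align}
&\beta(0)=0\quad\text{and}\quad\beta(q)=q-(1-q)\kappa; \tag{A1}\label{A1}\\
&\beta(m)+(1-m)\beta'(m)\le m &&\text{for all } m\in[0,q); \tag{A2}\label{A2}\\
&\frac1{\bar y}\int_0^{\bar y}p(s,y)\,dy\le\frac sq &&\text{for all } s\in(0,q). \tag{A3}\label{A3}
\end{align}
Here $\beta'$ is the right derivative, $p(s,y)=1$ for $y\le\beta(s)$, and otherwise
\begin{equation}\label{eq:p}
p(s,y)=1-\frac{y-\beta(s)}{c+y}\cdot\min_{0\le m\le s}\frac{c+y-m}{y-\beta(m)}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
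The following are equivalent for fractional fully online matching:
\begin{enumerate}
\item there is a $\Gamma$-competitive algorithm on general graphs;
\item there is a $\Gamma$-competitive algorithm on bipartite graphs;
\item $\Gamma$ is admissible.
\end{enumerate}
Hence the optimal competitive ratio $\Gamma^*$ is the largest admissible number.
\end{theorem}

\begin{theorem}\label{thm:num}
$0.605\le\Gamma^*<0.607$.
\end{theorem}

Section~\ref{sec:alg} proves the implication $3\Rightarrow1$, and Section~\ref{sec:hard} proves $2\Rightarrow3$. Appendix~\ref{app:num} proves Theorem~\ref{thm:num} by evaluating a few elementary formulas. The upper bound also applies to randomized integral algorithms, for which the best previous bound was $0.6132$ as well.

Two limitations should be noted. We have no closed form for $\Gamma^*$. Also, unlike the algorithms in~\cite{HTWZ20,TZ}, ours is not a simple pricing rule. Given a bound on the number of vertices, it solves a linear program of exponential size. Without such a bound, its existence follows by compactness.

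\paragraph{Economic View: Martingale Prices.}
Against a random instance, the value of the best online algorithm is the optimum of a linear program. The dual program gives each vertex a price that evolves as a martingale, and the prices of two neighbors sum to at least $1$ while both are present. We must show that the initial prices sum to at least $\Gamma\cdot\OPT$ in expectation.

The analysis in~\cite{TZ} compares the endpoints of an edge at the later arrival and at the earlier deadline. We make the prices continuous and compare them at all times in between. Whenever the price of a vertex reaches a new minimum, each of its neighbors must have a correspondingly high price. Sharing the gain according to these running extremes leads to Definition~\ref{def:adm}.

\paragraph{Hardness Results.}
Our hard instances are driven by a Brownian motion $B$. Left vertices have price $B$ and right vertices have price $1-B$. A product construction hides from the algorithm which neighbor of a departing vertex is its optimal partner. We then consider how much an adversary can extract from a vertex with a given price. If a $\Gamma$-competitive algorithm exists, this value function yields a function $\beta$ as in Definition~\ref{def:adm}.

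\subsection{Other Related Works}

Deriving the feasibility of an algorithm's program from the adversary's value function is the strategy of Tang~\cite{Tang} for general vertex arrivals. Kesselheim, Molinaro, Patton, and Singla~\cite{KMPS} also combine the minimax theorem with martingale inequalities. They work with the posterior of the offline optimum, whereas we work with the dual prices of the optimal online algorithm. Our gain sharing follows the randomized primal dual analysis of~\cite{DJK} and uses the martingales of Az\'ema and Yor~\cite{AY}. Labeling vertices by points of a grid, with one coordinate per round, is reminiscent of Kapralov's streaming lower bound~\cite{Kap}.

For randomized integral algorithms, the best known fully online ratios are $0.569$ on bipartite graphs~\cite{HTWZ20} and $0.539$ on general graphs~\cite{DY}.

\section{Preliminaries}

\paragraph{Fully Online Matching.}
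An instance is a finite sequence of arrivals and deadlines. A vertex is \emph{present} from its arrival to its deadline, both included. An arrival reveals the edges from the new vertex to present vertices. As in~\cite{TZ,HTWZ26}, a deadline is announced when it occurs. The algorithm may increase the matched portion of an edge while both endpoints are present, subject to a capacity of $1$ at each vertex. It is $\Gamma$-competitive if $\ALG\ge\Gamma\cdot\OPT$ on every instance, where $\OPT$ is the size of a maximum fractional matching. Taking expectations turns a randomized algorithm into a deterministic fractional one, so we consider only the latter.

An algorithm is a point in a countable product of intervals. Feasibility and the inequality $\ALG\ge\Gamma\cdot\OPT$ on a given instance are closed conditions. By compactness, the optimal ratio is attained. For the same reason, a $\Gamma$-competitive algorithm exists if, for every $n$, there is one for instances with at most $n$ vertices.

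\paragraph{Martingales.}
All Brownian motions below live in $[0,1]$ and are absorbed at $0$ and $1$. For a continuous martingale $\theta$ in $[0,1]$, let $m_t$ and $S_t$ be its running minimum and maximum. Besides optional stopping, we use two classical facts.
\begin{itemize}
\item If $\theta$ converges to $0$ or $1$, then it is a time change of a Brownian motion~\cite[Ch.~V]{RY}.
\item If $f$ is a bounded Borel function with primitive $F$, then $F(S_t)+f(S_t)(\theta_t-S_t)$ is a continuous martingale~\cite{AY,Obloj}. By symmetry, the same holds with $m_t$ in place of $S_t$.
\end{itemize}
For a convex Lipschitz function $\beta$, define
\[
\ell_m(z)=\beta(m)+\beta'(m)(z-m),\qquad N_t=\ell_{m_t}(\theta_t).
\]
Then $N$ is a continuous martingale. Moreover $\ell_m(z)\le\beta(z)$, and $\ell_m(z)$ is non-decreasing in $m$ for $m\le z$. The next lemma identifies $p(s,y)$ as a hitting probability.

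\begin{lemma}\label{lem:hit}
Let $\theta$ be a Brownian motion started at $s\in(0,1)$, and let $\beta$ be convex, non-decreasing and Lipschitz on $[0,s]$. Fix $y>\beta(s)$ with $z:=c+y\in(s,1]$. Let $r$ attain the minimum in~\eqref{eq:p}, and let $\rho$ be the first time that $\theta=r$. Let $T$ be the first time that $\max\{N_t,\theta_t-c\}\ge y$.

Almost surely, $N_T=y$ if $T<\rho$, and otherwise $T$ is the first time after $\rho$ that $\theta=z$. For a finite stopping time $t\le T$,
\[
\Pr[T=\infty\mid\F_t]=
\begin{cases}
\dfrac{y-N_t}{y-\beta(r)}\cdot\dfrac{z-r}{z} & \text{if } t\le\rho,\\[2ex]
1-\theta_t/z & \text{if } t\ge\rho.
\end{cases}
\]
In particular, $\Pr[T<\infty]=p(s,y)$.
\end{lemma}

\begin{proof}
By the choice of $r$, the line through $(r,\beta(r))$ and $(z,y)$ supports $\beta$ on $[0,s]$. Let $k>0$ be its slope. For $r\le m<s$ we have $\beta'(m)\ge k$, and so $\ell_m(z)\ge y$. Thus, before $\rho$, the price cannot reach $z$ without $N$ reaching $y$.

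For $m<r$ we have $\beta'(m)\le k$. Hence $\ell_m(x)\le\beta(r)+k(x-r)^+<y$ for $m\le x<z$. Almost surely $m_t<r$ for all $t>\rho$, unless $r=0$ and $\theta$ is absorbed. This proves the description of $T$.

Therefore $T=\infty$ exactly when $\rho$ comes before $N$ reaches $y$, and $\theta$ then reaches $0$ before $z$. Since $N_\rho=\beta(r)$, optional stopping of $N$ and $\theta$ gives the formulas.
\end{proof}

\paragraph{Consequences of \eqref{A1} and \eqref{A2}.}
These two conditions give $\beta'(0)=0$ and $\beta'\le\kappa\le2-2\Gamma<1$ on $[0,q)$. We set $\beta'(q)=\kappa$. Then $\ell_q(1-q)=\bar y=(1-q)-c$. Consequently, for $s<q$,
\begin{equation}\label{eq:basic}
s-c\le\beta(s)\le\frac sq\,\beta(q)<\bar y,\qquad\ell_s(1-q)\le\bar y.
\end{equation}
We also write $\lambda=(1-q)e^{\kappa}$.

\section{Optimal Algorithm for Fully Online Matching}\label{sec:alg}

Fix an admissible $\Gamma$, together with $q$ and $\beta$.

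\paragraph{Our Algorithm.}
Fix $n$. Pad each instance with at most $n$ vertices by empty events to length $2n$. The prefixes of these instances form a finite tree. For each prefix $h$ that ends with the deadline of a vertex $u$, and each present neighbor $v$ of $u$, introduce a variable $x_{h,uv}\ge0$. Impose the vertex capacities along every root-to-leaf path. The algorithm chooses $x$ to maximize $\min_\omega(\ALG(\omega)-\Gamma\cdot\OPT(\omega))$ over instances $\omega$. After seeing $h$, it matches $x_{h,uv}$ on the edge $(u,v)$.

\paragraph{Analysis.}
By the minimax theorem, it suffices to show that
\begin{equation}\label{eq:goal}
\max_x\E[\ALG]\ge\Gamma\cdot\E[\OPT]
\end{equation}
for every distribution of $\omega$. By continuity we may assume that the distribution has full support. Name the vertices in order of arrival. Let $a_v$ and $d_v$ be the positions of the arrival and the deadline of $v$.

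\begin{lemma}\label{lem:prices}
There is a filtration in continuous time, with the $t$-th event of $\omega$ known at time $t$, and there are continuous martingales $(\theta^v_t)_{a_v\le t\le d_v}$ in $[0,1]$, such that:
\begin{itemize}
\item $\theta^u_t+\theta^v_t\ge1$ for every edge $(u,v)$ and every time $t$ at which $u$ and $v$ are present;
\item $\E\sum_v\theta^v_{a_v}\le\max_x\E[\ALG]$.
\end{itemize}
\end{lemma}

\begin{proof}
LP duality gives multipliers $\pi_v(\omega)\ge0$ for the capacity constraints such that $\E\sum_v\pi_v=\max_x\E[\ALG]$, and $\E[\pi_u+\pi_v\mid h]\ge1$ for every variable $x_{h,uv}$.

Take a Wiener process. Generate the $t$-th event, with its correct conditional distribution, from the earlier events and the increment of the process over $[t-1,t]$. Put $Y^v_t=\E[\pi_v\mid\F_t]$. This martingale is continuous because the filtration is Brownian.

For an edge $(u,v)$, the dual constraint says that $Y^u+Y^v\ge1$ at the earlier deadline. The edge is known from the later arrival onward. By optional stopping, the inequality therefore holds whenever both endpoints are present. Finally, let $\theta^v=Y^v$ until the first time $t\ge a_v$ with $Y^v_t\ge1$, and let $\theta^v=1$ from then on. This preserves both properties.
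\end{proof}

\paragraph{Sharing the gain.}
Define $D$ on $[0,1]$ by
\[
D(x)=\begin{cases}
x\ln(\lambda/c) & 0\le x\le c,\\
x-c+x\ln(\lambda/x) & c\le x\le1-q,\\
\Gamma-\beta(1-x) & 1-q\le x\le1.
\end{cases}
\]
By \eqref{A1} and \eqref{A2}, $D$ is continuous, concave and non-decreasing. For small $s$ we have $p(s,y)\ge s/(c+y)$. So \eqref{A3} gives $\ln((1-q)/c)\le\bar y/q=1-\kappa$, that is, $\ln(\lambda/c)\le1$. Thus all slopes of $D$ lie in $[0,1]$, and $D(x)\le x$.

Extend $\beta$ to $[0,1]$ by $\beta(m)=\Gamma-D(1-m)$. Then $\beta(m)\ge(m-c)^+$. Let $D'$ be the left derivative, with $D'(0)=D'(0+)$ and $\beta'(1)=D'(0)$, and put
\[
U(S,x)=D(S)+D'(S)(x-S),\qquad A(S)=U(S,0).
\]
We use the following properties.
\begin{itemize}
\item $U(S,x)$ is non-decreasing in $x$, and non-decreasing in $S$ for $S\ge x$. Also $U(S,x)\ge D(x)$.
\item $\ell_m(z)=\Gamma-U(1-m,1-z)$. In particular, $U(1-q,x)=q+\kappa(x-q)$.
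\item $A(S)\ge(S-c)^+$ by \eqref{A2}, with equality for $S\le1-q$. Also $A(1)=\Gamma$.
\item For $\sigma\ge\theta_0$, the process $U(S_t\vee\sigma,\theta_t)$ is a martingale. If $\theta$ is absorbed, its final value is $A(S_\infty\vee\sigma)$.
\end{itemize}
The main step concerns a single vertex.

\begin{lemma}\label{lem:vertex}
Let $(\theta_t)_{t\le d}$ be a continuous martingale in $[0,1]$ with $\theta_0=s$, where $d$ is a bounded stopping time. There is a random variable $\alpha$ with $\E[\alpha]\le s$ and
\[
\alpha\ge U(S_d,\theta_d),\qquad\alpha\ge\max_{t\le d}N_t,\qquad\alpha\ge m_d.
\]
\end{lemma}

The case $s=0$ is trivial. For the other cases, consider a Brownian motion started at $s$ and define
\[
X_y=\max\Big\{y,\ \sup_tN_t,\ A(S_\infty)\Big\},\qquad\Phi(y,s)=\E[X_y].
\]
The function $\Phi$ is non-decreasing and $1$-Lipschitz in $y$.

\begin{lemma}\label{lem:large}
If $s\ge q$, then Lemma~\ref{lem:vertex} holds and $\Phi(\beta(s),s)\le s$.
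\end{lemma}

\begin{proof}
Let $\sigma=\max\{s,1-s\}$ and $\eta=s-U(\sigma,s)$. If $s\ge1/2$, then $\eta=s-D(s)\ge0$. Otherwise $U(\sigma,s)\le U(1-q,s)\le s$, and again $\eta\ge0$. Put $M=S_d\vee\sigma$ and $\alpha=\eta+U(M,\theta_d)$. Then $\E[\alpha]=s$ and $\alpha\ge U(S_d,\theta_d)$.

For $t\le d$ we have $N_t\le\ell_{m_t}(M)\le\ell_s(M)$. Since $\ell_s$ has slope at most $1$ and $M\ge1-s$,
\[
\ell_s(M)\le\ell_s(1-s)+M-(1-s)=(M-c)+s-U(1-s,s)\le A(M)+\eta\le\alpha.
\]
Finally, $\alpha\ge\eta+U(\sigma,m_d)=s-D'(\sigma)(s-m_d)\ge m_d$.

For a Brownian motion run until absorption, the same bounds give $X_{\beta(s)}\le\eta+A(S_\infty\vee\sigma)$. The right side has expectation $s$.
\end{proof}

\begin{lemma}\label{lem:small}
If $0<s<q$, then $\Phi(\beta(s),s)\le s$.
\end{lemma}

\begin{proof}
Write $X=X_{\beta(s)}$. For $\beta(s)<y<\bar y$, the event $X>y$ implies $T<\infty$ in Lemma~\ref{lem:hit}. Hence $\Pr[X>y]\le p(s,y)$ for all $0\le y<\bar y$.

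By~\eqref{eq:basic}, $N_t\le\max\{\bar y,\theta_t-c\}$. Therefore $X\vee\bar y=A(S_\infty\vee(1-q))$, which has expectation $U(1-q,s)=\bar y+\kappa s$. By \eqref{A3},
\[
\E[X]\le\int_0^{\bar y}p(s,y)\,dy+\kappa s\le\Big(\frac{\bar y}{q}+\kappa\Big)s=s.\qedhere
\]
\end{proof}

To obtain $\alpha\ge m_d$ as well, we raise the floor $y$ above $\beta(s)$.

\begin{lemma}\label{lem:floor}
If $0<s<q$, there is $y$ with $\Phi(y,s)\le s$ and $\Phi(y,m)\ge m$ for all $m\le s$.
\end{lemma}

\begin{proof}
We first show that $\Phi(\beta(J),\cdot)$ is convex on $[0,J]$ for every $J\le1-q$. Write $y=\beta(J)$. Start the Brownian motion at a point of $(x_1,x_2)\subseteq[0,J]$ and run it until it leaves this interval. Until then, $N_t\le\beta(\theta_t)\le y$ and $A(S_t)=(S_t-c)^+\le y$, so this part of the path does not affect $X_y$. If it leaves at $x_1$, the conditional expectation of $X_y$ is $\Phi(y,x_1)$. If it leaves at $x_2$, its running minimum is lower than that of a fresh start at $x_2$. This can only decrease $N$, so the conditional expectation is at most $\Phi(y,x_2)$. Convexity follows.

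Call $J\in(s,1-q]$ \emph{good} if $\Phi(\beta(J),s)\ge s$. The point $1-q$ is good, because $\beta(1-q)\ge\bar y$ and $\Phi(\bar y,s)\ge U(1-q,s)\ge s$. For a good $J$, the convex function $m\mapsto\Phi(\beta(J),m)-m$ is non-negative at $s$. It is non-positive at $J$ by Lemmas~\ref{lem:large} and~\ref{lem:small}. Hence it is non-negative on $[0,s]$.

Let $J_0$ be the infimum of the good points, and take $y=\beta(J_0)$. By continuity, $\Phi(y,m)\ge m$ for $m\le s$. The inequality $\Phi(y,s)\le s$ follows from continuity if $J_0>s$, and from Lemma~\ref{lem:small} if $J_0=s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
It remains to treat $0<s<q$. Continue $\theta$ after time $d$ by an independent Brownian motion until absorption. Take $y$ from Lemma~\ref{lem:floor}, and let $\alpha=\E[X_y\mid\F_d]$. The variable $X_y$ is unaffected by time changes, so $\E[\alpha]=\Phi(y,s)\le s$. Clearly $\alpha\ge\max_{t\le d}N_t$ and $\alpha\ge\E[A(S_\infty)\mid\F_d]=U(S_d,\theta_d)$.

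From time $d$, the path reaches either $1$ or $m_d$ first. In the first case, $X_y\ge\Gamma\ge m_d$. In the second case, the conditional expectation of $X_y$ at that moment is at least $\Phi(y,m_d)\ge m_d$. Thus $\alpha\ge m_d$.
\end{proof}

\begin{theorem}\label{thm:alg}
If $\Gamma$ is admissible, there is a $\Gamma$-competitive algorithm for fractional fully online matching on general graphs.
\end{theorem}

\begin{proof}
Take the prices of Lemma~\ref{lem:prices}. Apply Lemma~\ref{lem:vertex} to each $\theta^v$, conditionally on the history at the arrival of $v$, to obtain $\alpha_v\ge0$. Running extremes of $\theta^v$ are taken from that arrival. Consider an edge $(u,v)$ such that $u$ arrives first, and let $S$ be the maximum price of $u$.

Suppose $v$ leaves first. Then $u$ is present throughout the life of $v$, so $S\ge1-m^v_{d_v}$. Therefore
\[
\alpha_u+\alpha_v\ge A(S)+m^v_{d_v}\ge S-c+m^v_{d_v}\ge\Gamma.
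\]
Suppose $u$ leaves first, at time $\tau$. Then $S\ge1-m^v_\tau$ and $\theta^u_\tau\ge1-\theta^v_\tau$. Therefore
\[
\alpha_u\ge U(S,1-\theta^v_\tau)\ge U(1-m^v_\tau,1-\theta^v_\tau)=\Gamma-N^v_\tau\ge\Gamma-\alpha_v.
\]
So $\alpha/\Gamma$ is almost surely a fractional vertex cover, and
\[
\Gamma\cdot\E[\OPT]\le\E\sum_v\alpha_v\le\E\sum_v\theta^v_{a_v}\le\max_x\E[\ALG].
\]
This proves~\eqref{eq:goal} for every $n$. Compactness removes the dependence on $n$.
\end{proof}

\section{Tight Hardness for Fully Online Matching}\label{sec:hard}

\begin{theorem}\label{thm:hard}
If there is a $\Gamma$-competitive algorithm for fractional fully online matching on bipartite graphs, then $\Gamma$ is admissible.
\end{theorem}

Throughout this section we assume that such an algorithm exists.

\paragraph{Hard Instance.}
We describe instances through a simpler object. Let $B$ be a Brownian motion with a fixed starting point. The \emph{left price} is $B$ and the \emph{right price} is $1-B$. A \emph{schedule} consists of a finite set $\mathcal L$ of \emph{lots}, together with \emph{claims}.

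Each lot $j$ has a side, a mass $\mu_j\ge0$, an arrival time $\sigma_j$ and a deadline $\tau_j\ge\sigma_j$. These two times are stopping times of $B$, and they may be infinite. For lots $i$ and $j$ on opposite sides, the claim $\xi_{ij}\ge0$ of $i$ on $j$ is a function of the whole path of $B$. It vanishes unless $\sigma_j\le\tau_i<\infty$ and $\tau_j=\infty$. We require
\[
\sum_i\xi_{ij}\le\mu_j,\qquad\E\Big[\sum_j\xi_{ij}\ \Big|\ \F_{\tau_i}\Big]\le\mu_i.
\]
Thus a departing lot may choose its partners in hindsight, and it needs to respect its own mass only in conditional expectation. The \emph{gain} of the schedule is $\E\sum_{i,j}\xi_{ij}$. The cost of a lot is its mass times its price at arrival, or $0$ if it never arrives. The \emph{cost} of the schedule is the expected total cost of its lots.

\begin{lemma}\label{lem:realize}
Every schedule satisfies $\Gamma\cdot\gain\le\cost$.
\end{lemma}

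\begin{proof}
Fix large integers $K$ and $M$. We define a copy $B^a$ of $B$ for each \emph{label} $a\in[K]^{\mathcal L}$. Take independent Wiener processes $W^{Q,b}$, for all $Q\subseteq\mathcal L$ and $b\in[K]^Q$. Until it is absorbed, $B^a$ follows the increments of $W^{Q,a|_Q}$, where $Q$ is the set of lots whose deadlines have occurred on the path $B^a$ so far. Each $B^a$ is a Brownian motion in the joint filtration. Two paths $B^a$ and $B^{a'}$ coincide until the first deadline of a lot $i$ with $a_i\ne a'_i$. After that they use disjoint families of Wiener processes, so they are conditionally independent.

For each lot $j$ and label $a$, create a group $(j,a)$ of $\lceil M\mu_j\rceil$ vertices. They arrive and leave at the times $\sigma_j$ and $\tau_j$ evaluated on $B^a$. At equal times, arrivals precede deadlines. Vertices with an infinite deadline leave after all other events. Join two groups $(i,a)$ and $(j,a')$ completely if
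\begin{itemize}
\item they are on opposite sides,
\item they are present at a common time, and
\item $a$ and $a'$ agree outside the coordinates $i$ and $j$.
\end{itemize}
These conditions are known at the later arrival, so this is a valid random bipartite instance.

To bound the algorithm, give each vertex of $(j,a)$ the price of its side under $B^a$, and let $\pi_v$ be the limit of the price of $v$. While two adjacent vertices $u,v$ are present, their paths coincide, so their prices sum to $1$. Any amount $\Delta$ matched on $(u,v)$ at such a time therefore satisfies $\E[\Delta]=\E[\Delta(\pi_u+\pi_v)]$. The capacity constraints and optional stopping give
\[
\E[\ALG]\le\E\sum_v\pi_v\le K^{|\mathcal L|}\big(M\cdot\cost+|\mathcal L|\big).
\]

To bound the optimum, fix a lot $i$ and a \emph{line} of $K$ labels that agree outside the coordinate $i$. Their paths coincide until $\tau_i$. Suppose $\tau_i<\infty$. The line then contains at least $KM\mu_i$ vertices of lot $i$. All of them are adjacent to every group $(j,a)$ on the line with $\xi_{ij}(B^a)>0$. Match an amount $M\xi_{ij}(B^a)$ of each such group to these vertices, spreading it evenly. If the total exceeds $KM\mu_i$, scale it down to $KM\mu_i$.

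Given the history at $\tau_i$, the total is a sum of $K$ independent terms of size $O(M)$, each with mean at most $M\mu_i$. So the scaling loses $O(M\sqrt K)$ in expectation. Doing this for all lots and lines gives a fractional matching. Hence
\[
\E[\OPT]\ge K^{|\mathcal L|}M\big(\gain-O(K^{-1/2})\big).
\]
Now use $\E[\ALG]\ge\Gamma\cdot\E[\OPT]$ and let $K,M\to\infty$.
\end{proof}

\paragraph{Competitive Ratio.}
Consider schedules with $B_0=x$ in which some left lots are designated as \emph{roots}. The roots arrive at time $0$ and have total mass $1$. The \emph{profit} is $\Gamma\cdot\gain$ minus the expected cost of the other lots. In this section, $D(x)$ denotes the supremum of the profit. By symmetry, right roots of price $x$ have the same value. By scaling, roots of mass $\mu$ have value $\mu D(x)$.

Schedules can be run side by side on the same Brownian motion, and they can be started at stopping times. Suppose that at some stopping time a lot of mass $\mu$ is present at a prescribed price $x$, and that no claim defined so far uses it on any continuation. Then we may \emph{release} it, that is, make it the root of a nearly optimal schedule started at that time. By the strong Markov property, this contributes $\mu D(x)$ to the profit, up to an arbitrarily small error that we suppress. If different continuations split a lot into different sublots, we use a common refinement.

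\begin{lemma}\label{lem:value}
The function $D$ is concave, $0\le D(x)\le\min\{x,\Gamma\}$, and $D(1)=\Gamma$. Its left derivative satisfies $D(x)-xD'(x)\ge x-c$ for $x\in(0,1]$.
\end{lemma}

\begin{proof}
Doing nothing gives $D\ge0$, and Lemma~\ref{lem:realize} gives $D(x)\le x$. Deleting the roots lowers the gain by at most $1$. Lemma~\ref{lem:realize} for the remaining schedule then gives $D\le\Gamma$. At $x=1$, a right lot of mass $1$ can arrive at no cost, leave at once and claim the root. So $D(1)=\Gamma$. Concavity follows by waiting until $B$ leaves an interval and then releasing the root.

For the last claim, let $x<x'$ and $B_0=x$. A right lot of mass $1-x/x'$ arrives and leaves at time $0$. It claims the whole root if $B$ reaches $0$ before $x'$, which has probability $1-x/x'$. If $B$ reaches $x'$, we release the root. Thus
\[
D(x)\ge\Big(1-\frac x{x'}\Big)(x-c)+\frac x{x'}D(x').
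\]
Rearranging and letting $x\uparrow x'$ proves the claim at $x'$.
\end{proof}

Put $\beta(m)=\Gamma-D(1-m)$. By Lemma~\ref{lem:value}, $\beta$ is convex and non-negative with $\beta(0)=0$. It is therefore non-decreasing, and continuous on $[0,1/2]$. It also satisfies \eqref{A2}. The function
\[
q\mapsto\beta(q)-q+(1-q)(2-\Gamma/q)
\]
tends to $-\infty$ as $q\downarrow0$, and equals $1/2-D(1/2)\ge0$ at $q=1/2$. Choose a zero $q\in(0,1/2]$. Then \eqref{A1} holds, and so does~\eqref{eq:basic}. The next lemma completes the proof of Theorem~\ref{thm:hard}, and hence of Theorem~\ref{thm:main}.

\begin{lemma}
This pair $(q,\beta)$ satisfies \eqref{A3}.
\end{lemma}

\begin{proof}
Fix $s\in(0,q)$. It suffices to prove the inequality with the minimum in~\eqref{eq:p} restricted to a finite set of \emph{nodes} containing $0$ and $s$. The full statement then follows by letting the nodes become dense. The restricted $p$ is the function~\eqref{eq:p} for the piecewise linear interpolant of $\beta$ at the nodes. We define $N$ from this interpolant, and write $p(y)=p(s,y)$.

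Choose levels $\beta(s)=y_0<y_1<\dots<y_n=\bar y$ such that, for $1\le i<n$, one node $r_i$ attains the minimum at both $y_i$ and $y_{i+1}$. The minimizing node changes only finitely often, so the levels can be made arbitrarily fine. Put $z_i=c+y_i$.

Start with $B_0=1-s$, and let $\theta=1-B$ be the right price. Let $T_i$ be the first time that $\max\{N_t,\theta_t-c\}\ge y_i$, and let $\rho_i$ be the first time that $\theta=r_i$. By~\eqref{eq:basic}, $N_t<\bar y$ while $\theta_t<1-q$. So $T_n$ is the first time that $\theta=1-q$. The schedule is as follows.
\begin{itemize}
\item A right lot $R$ of mass $1$ arrives at time $0$, at cost $s$. If $T_n<\infty$, it is released at $T_n$.
\item For $1\le i<n$, there is a left root $L_i$ of mass
\[
g_i=\frac{y_{i+1}-y_i}{y_{i+1}-\beta(r_i)}\cdot\frac{z_{i+1}-r_i}{z_{i+1}}.
\]
If $T_i<\rho_i$, it leaves at time $T_i$, and it claims all of $R$ on the event $T_{i+1}=\infty$. Otherwise it is released at time $\rho_i$, when its price is $1-r_i$.
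\item For $1\le i<n$, if $\rho_i\le T_i<\infty$, a new left lot of mass $1-z_i/z_{i+1}$ arrives and leaves at time $T_i$. It claims all of $R$ on the event $T_{i+1}=\infty$.
\end{itemize}
The events $H_i=\{T_i<\infty=T_{i+1}\}$ are disjoint from each other and from $\{T_n<\infty\}$. So $R$ is used at most once. By Lemma~\ref{lem:hit}, the mass of each lot that leaves at $T_i$ equals $\Pr[T_{i+1}=\infty\mid\F_{T_i}]$. Hence this is a valid schedule, and the expected claim of each departing lot equals its mass.

We now compute the profit. Let $\varphi_i=\Pr[T_i<\rho_i]$. Optional stopping of $N$ gives $\beta(s)=\varphi_iy_i+(1-\varphi_i)\beta(r_i)$. So $L_i$ contributes
\[
g_i\big(\varphi_i\Gamma+(1-\varphi_i)D(1-r_i)\big)=g_iD(1-s)+g_i\varphi_iy_i=g_iD(1-s)+y_i\Pr[H_i,\ T_i<\rho_i].
\]
The new lot at time $T_i$ has price $1-z_i$. It yields $\Gamma-(1-z_i)=y_i$ per unit of mass, so it contributes $y_i\Pr[H_i,\ T_i\ge\rho_i]$. The lot $R$ is released with probability $p(y_n)=s/(1-q)$, and $D(1-q)=\bar y+\kappa(1-q)$. So it contributes $y_np(y_n)+\kappa s-s$.

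By the definition of $D$, the total profit is at most $\sum_ig_iD(1-s)$. Since $\Pr[H_i]=p(y_i)-p(y_{i+1})$, summation by parts gives
\[
y_1p(y_1)+\sum_{i=1}^{n-1}(y_{i+1}-y_i)\,p(y_{i+1})\le(1-\kappa)s=\frac{\bar ys}{q}.
\]
Taking $m=0$ in~\eqref{eq:p} shows that $y_1p(y_1)\ge y_0$. As the levels become finer, the sum tends to $\int_{y_0}^{\bar y}p(y)\,dy$. Since $p=1$ on $[0,y_0]$, this proves \eqref{A3}.
\end{proof}

\appendix
\section{Factor Revealing Program: Proof of Theorem~\ref{thm:num}}\label{app:num}

We first rewrite \eqref{A3}, assuming \eqref{A1} and \eqref{A2}. Put $\gamma=1-\ln(\lambda/c)$. For $s\in(0,q)$, let $w=c+\beta(s)$, and let $Z\in[w,1-q]$ solve $\ell_s(Z)=Z-c$. Write $z=c+y$.

For $z\ge Z$, the minimum in~\eqref{eq:p} is attained at $m=s$, and $p=s/z$. For $w<z\le Z$, the minimum equals $1/k(z)$, where $k(z)$ is the slope of the line through $(z,z-c)$ that supports $\beta$ to the left of $z$. The function $k(\cdot)$ is continuous and increasing, it does not depend on $s$, and $k(Z)=\beta'(s)$. Hence \eqref{A3} is equivalent to
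\begin{equation}\label{eq:E}
E(s):=\int_c^1\Big(p(s,z-c)-\frac sz\Big)dz=Z-c-\int_w^Z\frac{z-w}{z\,k(z)}\,dz-s\ln\frac Zc\ \le\ \gamma s.
\end{equation}
The integrand defining $E$ is continuous and vanishes at $Z$. So wherever $\beta$ is smooth and positive,
\begin{equation}\label{eq:dE}
E'(s)=\beta'(s)\int_w^Z\frac{dz}{z\,k(z)}-\ln\frac Zc.
\end{equation}
The decimal values below are rounded evaluations of the stated formulas.

\begin{lemma}
The number $\Gamma=0.605$ is admissible.
\end{lemma}

\begin{proof}
Here $c=0.395$. Let $a=0.29$ and $s_1=0.105+2a/3$, and define
\[
\beta(s)=\begin{cases}
0 & s\le0.105,\\
(s-0.105)^2/(4a) & 0.105\le s\le s_1,\\
s-(1-s)\ln\big(\lambda/(1-s)\big) & s\ge s_1.
\end{cases}
\]
We choose $\lambda$ to make $\beta$ continuous. This gives $\ln\lambda=0.024959$ and $\gamma=0.046172$. At $s_1$ the slope jumps from $1/3$ to $k_+=0.379256$, so $\beta$ is convex.

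The function $\ln(\lambda/(1-q))-2+\Gamma/q$ is positive at $s_1$ and negative at $0.43$. Let $q$ be a zero between these points. Then \eqref{A1} holds and $\lambda=(1-q)e^\kappa$.

Condition \eqref{A2} is trivial on the first piece and tight on the third. On the second piece, write $k=\beta'(s)\in[0,1/3]$, so that $s=0.105+2ak$ and $\beta(s)=ak^2$. Then \eqref{A2} reads $0.105-0.315k+0.29k^2\ge0$, which holds because the discriminant is negative. It remains to check~\eqref{eq:E}. On the first piece, $E=0$.

\medskip\noindent\emph{The second piece.}
We have $w=c+ak^2$ and $Z=c+ak$, and $k(z)=(z-c)/a$ for $z\le Z$. With $\varepsilon=a/c$,
\[
E=ak-\varepsilon\Big(w\ln\frac Zw+ak^2\ln k\Big)-s\ln\frac Zc,\qquad
E'(s)=\psi(k):=\varepsilon k\ln\frac w{kZ}-\ln\frac Zc.
\]
Differentiating in $k$ gives
\[
\psi'(k)=\varepsilon\Big(\ln\frac w{kZ}+\frac{2ak^2}{w}-2\Big),\qquad\psi''(k)\le\varepsilon\Big(6\varepsilon k-\frac1k\Big)<0.
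\]
So $\psi$ is concave. We have $\psi'(0.28)<0$ and the following values.
\[
\begin{array}{c|c|c|c}
k & s & E-\gamma s & \psi\\\hline
0.28 & 0.2674 & -0.000062 & 0.04780\\
0.29 & 0.2732 & & 0.04219\\
1/3 & s_1 & -0.000496 & 0.01556
\end{array}
\]
The set where $\psi>\gamma$ is an interval containing $0.28$. So for $k\in[0,0.28]$, the function $E-\gamma s$ first decreases and then increases. It is negative at both ends, and hence throughout. For $k\in[0.28,0.29]$ it increases by at most $0.0017\cdot0.0058<0.00001$. After that it decreases.

\medskip\noindent\emph{The third piece.}
Now $k=\beta'(s)=\ln(\lambda/(1-s))$ lies in $[k_+,0.6]$, and $w<0.5$. At $s_1$, the value of $Z$ jumps from $c+a/3$ to $Z_+=0.505969$. Between these two values, $k(z)\ge1/3$. So~\eqref{eq:dE} gives
\[
E'(s_1+)\le3k_+\Big(\psi(1/3)+\ln\frac{Z_+}c\Big)-\ln\frac{Z_+}c=0.0518<\gamma+0.006.
\]
Next, $\int_w^Z\frac{dz}{zk(z)}\le\frac{Z-w}{w\,k(w)}$ and $Z-w=k(Z-s)$. Differentiating~\eqref{eq:dE} gives
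\[
E''(s)=\frac1{1-s}\int_w^Z\frac{dz}{z\,k(z)}-\frac{k^2}{w\,k(w)}\le-\frac{k}{w\,k(w)}\Big(k-\frac{Z-s}{1-s}\Big).
\]
The inequality $(Z-s)/(1-s)\le0.3$ is equivalent to $(c/\lambda)e^k\le0.3+0.7k$. It holds at $k_+$, where the two sides are $0.5629$ and $0.5655$. It holds at $0.6$, where they are $0.7020$ and $0.72$. By convexity it holds in between. Since $k(w)\le k$, we get $E''\le-0.15$. On this piece, therefore,
\[
E(s)-\gamma s\le-0.00049+\frac{0.006^2}{2\cdot0.15}<0.\qedhere
\]
\end{proof}

\begin{lemma}
The number $\Gamma=0.607$ is not admissible.
\end{lemma}

\begin{proof}
Here $c=0.393$. Suppose that $q$ and $\beta$ satisfy Definition~\ref{def:adm}. By \eqref{A2}, the function
\[
\Lambda(m)=\ln(1-m)+\frac{m-\beta(m)}{1-m}
\]
is non-decreasing, with $\Lambda(0)=0$ and $\Lambda(q)=\ln\lambda$. Hence $\gamma\le1+\ln c<0.067$. Also $\kappa\ge-\ln(1-q)\ge q$, which gives $q\ge1-\sqrt c>0.37$. Now $\Lambda(0.305)\le\ln\lambda=1+\ln c-\gamma$ gives
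\begin{equation}\label{eq:lower}
\beta(0.305)\ge0.695\gamma+0.00622.
\end{equation}

We derive a contradictory upper bound from~\eqref{eq:E}, which also shows $\gamma\ge0$. Fix $0\le m<s\le0.305$. Restricting the minimum in~\eqref{eq:p} to $\{m,s\}$ can only decrease $E(s)$. The restricted value is a function $G(b_0,b)$ of $b_0=\beta(m)$ and $b=\beta(s)$.

Start a Brownian motion at $s$, and let $\hat S$ be its maximum before it first reaches $m$. The argument of Lemma~\ref{lem:hit}, applied at each level $y$, gives
\[
G(b_0,b)+s\ln\frac1c=\E\max\Big\{0,\ S_\infty-c,\ b_0+(b-b_0)\frac{\hat S-m}{s-m}\Big\}.
\]
So $G$ is convex, and it lies above its tangent plane at any reference point $(b_0,b)$. At such a point, put
\[
w_0=c+b_0,\quad w=c+b,\quad u=\frac m{w_0},\quad Z=m+\frac{w_0-m}{1-\frac{b-b_0}{s-m}},\quad L_1=\ln\frac Zw,\quad L_2=\ln\frac{Z-m}{s-m}.
\]
Then $G=Z-c-\int_w^Z\frac{(z-w)(z-m)}{z(z-w_0)}\,dz-s\ln\frac Zc$. Partial fractions give
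\begin{align*}
P:=\frac{\partial G}{\partial b}&=uL_1+(1-u)L_2,\\
Q:=-\frac{\partial G}{\partial b_0}&=P-(b-b_0)\frac u{w_0}(L_2-L_1)-(1-u)\frac{Z-s}{Z-m},\\
G&=b+mL_1+(b-b_0)P-s\ln\frac Zc.
\end{align*}
With $C=Pb-Qb_0-G$, condition~\eqref{eq:E} implies
\[
P\,\beta(s)\le\gamma s+Q\,\beta(m)+C.
\]
We use three reference points. In the first, $b_0=\beta(0)=0$ is held fixed.
\[
\begin{array}{cc|cc|ccc}
m & s & b_0 & b & P & Q & C\\\hline
0 & 0.12 & 0 & 0.004 & 1.22022 & & 0.000068\\
0.12 & 0.22 & 0.004 & 0.0134 & 0.79381 & 0.31663 & 0.000534\\
0.22 & 0.305 & 0.0134 & 0.0338 & 0.53275 & 0.20659 & 0.003069
\end{array}
\]
Applying the rows in order and rounding up, we obtain
\[
\beta(0.12)\le0.0984\gamma+0.00006,\quad
\beta(0.22)\le0.3165\gamma+0.0007,\quad
\beta(0.305)\le0.6953\gamma+0.00604.
\]
The last bound contradicts~\eqref{eq:lower}, because $\gamma<0.067$.
\end{proof}

The optimal ratio is attained, so these two lemmas and Theorem~\ref{thm:main} give $0.605\le\Gamma^*<0.607$.

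\end{document}
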